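\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}[section]
\newtheorem{claim}{Claim}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\square$\par\medskip}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\title{Edge partitions into pseudoforests of faces, and a new approximation bound for graph thickness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The thickness $\theta(G)$ of a graph $G$ is the least number of planar graphs into which its edges can be partitioned. A partition into forests approximates $\theta(G)$ within the factor $3$. We break this barrier asymptotically by replacing forests with a mild relaxation of spanning trees of faces. For every fixed $\eps>0$, a deterministic polynomial algorithm partitions any graph $G$ into at most $(\frac83+\eps)\theta(G)+6$ planar graphs, all of them outerplanar. The same algorithm lowers the asymptotic approximation ratio from $3$ to $\frac83+\eps$ for planar split thickness, and from $2$ to $\frac{11}{6}+\eps$ for outerthickness.

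\medskip\noindent
{\bf Keywords:} thickness; outerthickness; planar split thickness; spanning tree of faces; approximation algorithm.
\end{abstract}

\section{Introduction and Preliminary Discussion}

The study of unions of planar graphs goes back at least to $1959$, when Ringel asked how many colours the union of two planar graphs may need,~\cite{Ringel}. In $1962$, Battle, Harary and Kodama showed that $K_9$ is not such a union,~\cite{Battle}. A year later Tutte introduced the thickness of an arbitrary graph,~\cite{Tutte}. Much of the work that followed concerned exact values for special families; an account is given in~\cite{Mutzel}. No simple general formula is to be expected, since Mansfield proved in $1983$ that recognizing graphs of thickness two is NP-complete,~\cite{Mansfield}.

One therefore looks for approximations. Forests are planar, and every planar graph is the union of three forests by Nash-Williams' theorem,~\cite{NW}. Moreover, a partition into the least number of forests can be found in polynomial time,~\cite{Edmonds}. Hence thickness can be approximated within the factor $3$. C\u{a}linescu, Fernandes, Finkler and Karloff raised the question whether one can do better.

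\medskip\noindent
{\bf Thickness Problem}~\cite{CFFK}
{\it Can a polynomial algorithm approximate the thickness of a graph within a factor smaller than $3$?}

\medskip
For the problem of finding a single large planar subgraph, the corresponding forest bound $1/3$ was improved to $4/9$ in~\cite{CFFK} by means of triangular cacti; see~\cite{CSU,CU} for later developments. Such results do not carry over to thickness by iteration. Indeed, Kawano and Yamazaki showed that repeatedly removing even a maximum planar subgraph can lose a logarithmic factor,~\cite{KY}. We know of no earlier improvement of the factor $3$, not even in the presence of an additive constant.

Two related parameters are in the same position. Planar split thickness is NP-hard to compute and has a $3$-approximation,~\cite{Eppstein}. Outerthickness was recently shown to be NP-hard,~\cite{LLT}, and forests approximate it within the factor $2$.

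Below we answer the Thickness Problem in the affirmative for the asymptotic ratio: $(\frac83+\eps)\theta(G)+6$ planar graphs can be found in polynomial time (Corollary~\ref{cor:thickness}). For small $\eps$ this beats $3\theta(G)$ whenever $\theta(G)\ge 19$. For smaller thickness we obtain no improvement.

All graphs are finite and simple, and undefined terms are used as in~\cite{Bondy}. We begin with the parameters just mentioned.

\begin{definition}
The {\sf thickness} $\theta(G)$ $(${\sf outerthickness} $\theta_o(G))$ is the least number of planar $($outerplanar$)$ subgraphs whose edge sets partition $E(G)$. The {\sf planar split thickness} $\sigma(G)$ is the least $t$ for which there are a planar graph $P$ and a map $f:V(P)\to V(G)$, at most $t$-to-one, which induces a bijection from $E(P)$ to $E(G)$.
\end{definition}

Taking for $P$ the disjoint union of $\theta(G)$ planar graphs shows that $\sigma(G)\le\theta(G)$.

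\begin{definition}
Let $a(G)$ be the maximum of $|E(J)|/|V(J)|$ over all non-null subgraphs $J$ of $G$, and let $b(G)$ be the same maximum over the triangle-free ones. Set
$$d(G)=\frac{2a(G)+b(G)}{3}.$$
\end{definition}

Clearly $d(J)\le d(G)$ for $J\subseteq G$, and $d(G)\ge\frac12$ if $G$ has an edge. The algorithm will not need to compute $d(G)$.

Our proofs depend on two classical results only. The first is a consequence of Euler's formula.

\begin{known}\label{th:euler}
A planar graph on $n$ vertices has at most $3n$ edges, and at most $2n$ edges if it is triangle-free. For outerplanar graphs the respective bounds are $2n$ and $3n/2$.
\end{known}

\begin{known}[Vizing~\cite{Vizing}; see~\cite{MG} for an algorithm]\label{th:vizing}
A simple graph of maximum degree at most $k$ has a proper edge colouring with $k+1$ colours, and one can be found in polynomial time.
\end{known}

The structure we use has a close relative in hamiltonian graph theory. Bagheri Gh., Feder, Fleischner and Subi~\cite{BFFS} construct hamiltonian cycles from a {\sf spanning tree of faces} of a plane graph. This is a set of edge-disjoint faces covering all vertices whose radial graph, that is, the bipartite incidence graph of these faces and the vertices, is a tree. They obtain such trees by contracting triangular faces one at a time. Each triangle uses three edges but absorbs only two vertices, whereas in a forest each edge absorbs a vertex of its own. Our construction has the same surplus. To keep track of it, we record which two vertices a triangle absorbs.

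\begin{definition}
A {\sf cell} of $G$ is an edge or a triangle of $G$ with one distinguished vertex, its {\sf root}. The other vertices of the cell are its {\sf owners}. A {\sf configuration} of $G$ is a set $\C$ of cells whose edge sets partition $E(G)$. The {\sf load} $\ell_{\C}(v)$ of a vertex $v$ is the number of cells of $\C$ which $v$ owns. A set of edge-disjoint cells in which every vertex owns at most one cell is a {\sf pseudoforest of faces}.
\end{definition}

To explain the name, direct the incidence graph of vertices and cells from each owner to its cell and from each cell to its root. In a pseudoforest of faces all outdegrees are at most one, so each component of this radial graph has at most one cycle. Every spanning tree of triangular faces is an example: fix a vertex $v$, and root each face at its vertex nearest to $v$ in the radial tree.

We shall find a configuration with small maximum load and then colour its cells. The difficulty is that the load has to be small at every vertex. A triangle with only one edge in a dense part of $G$ uses up that edge without saving anything there, so triangles chosen earlier may have to be given up. We organize these exchanges by the alternating tree method of Haxell~\cite{Haxell}. Postponing exchanges until many of them are possible, in order to achieve polynomial time, is an idea of Annamalai, Kalaitzis and Svensson~\cite{AKS}; see also~\cite{Annamalai}. The use of triangular cacti as easily found planar subgraphs is due to~\cite{CFFK}.

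\section{Planar partitions from pseudoforests of faces}

Throughout this section,

\medskip\noindent
{\it $G$ is a graph with $n$ vertices and at least one edge, $\eps$ is a fixed rational number with $0<\eps\le1$, and $\mu=\eps/500$.}\hfill{\bf (H)}

\medskip
We first show that a configuration with small loads is all we need.

\begin{proposition}\label{pr:outer}
The union of the cells of a pseudoforest of faces is outerplanar.
\end{proposition}

\begin{proof}
We may assume that the union is connected. For every owner $v$ draw an arc from $v$ to the root of its cell. The two owners of a triangle have the same successor, so the resulting digraph is weakly connected. Its outdegrees are at most one. Hence there is a set $Z$, consisting either of one sink or of the vertices of one directed cycle, to which every vertex has a directed path. Call the length of a shortest such path the height of the vertex.

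Suppose $Z$ spans a directed cycle. This cycle has length at least three, since cells are edge-disjoint. Its vertices have distinct successors, so no triangle has both owners in $Z$. Consequently the cells with an owner in $Z$ form a cycle with triangles erected on some of its edges. The third vertices of these triangles lie outside $Z$, and they are distinct because no vertex owns two cells. This graph is outerplanar, and we start with it. If $Z$ is a sink, we start with that vertex.

Add the remaining cells in order of nondecreasing height of their roots. Let $K$ be the next cell, and let its root $r$ have height $h$. Then $r$ is already present: either $r\in Z$, or $r$ owns a cell whose root has height $h-1$. The owners of $K$ have height $h+1$. They own no other cell, and the roots of all earlier cells have height at most $h$. So the owners of $K$ are new vertices. Thus $K$ is attached at a single vertex, which preserves outerplanarity.
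\end{proof}

In an outerplane embedding every triangle bounds a face. So the triangular cells of a pseudoforest of faces are indeed faces of it.

\begin{proposition}\label{pr:colour}
A configuration of $G$ with all loads at most $k$ can be partitioned in polynomial time into at most $k+1$ pseudoforests of faces.
\end{proposition}

\begin{proof}
From each triangular cell take the edge joining its two owners. These edges are distinct, and they form a simple graph of maximum degree at most $k$. Colour it properly with $k+1$ colours by Theorem~\ref{th:vizing}, and give each triangular cell the colour of its chosen edge.

Every other cell is an edge with a single owner. For each vertex $v$, give the single edges owned by $v$ distinct colours not used on the triangles owned by $v$. This is possible since $v$ owns at most $k$ cells. Now no vertex owns two cells of the same colour.
\end{proof}

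\begin{example}
Let $V(K_7)=\mathbb{Z}_7$. The seven triangles $\{i,i+1,i+3\}$, rooted at $i$, form a configuration with all loads equal to $2$. A configuration of single edges would need a load of at least $3$. The edges joining co-owners form a $7$-cycle, so $k+1$ cannot be replaced by $k$ in Proposition~$\ref{pr:colour}$.
\end{example}

We turn to the operations which lower a load. Fix a configuration and a vertex set $W$.

A triangular cell {\sf hangs from} $W$ if its root $r$ and exactly one of its owners, say $u$, lie in $W$. The other owner $x\notin W$ is its {\sf apex}. To {\sf open} this cell is to replace it by three single edges, with $ur$ owned by $u$ and with $xu$, $xr$ owned by $x$. This raises the load of $x$ by one and changes no other load.

An edge with both ends in $W$ is {\sf free} if it is a cell by itself or belongs to a cell hanging from $W$. In either case its cell has exactly one owner in $W$, called the {\sf holder} of the edge.

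\begin{definition}\label{def:move}
There are two kinds of {\sf moves out of $W$}. Each has a {\sf beneficiary} in $W$ and a set of {\sf payers} outside $W$.
\begin{description}
\item[$(i)$] A {\sf shift} acts on a cell with an owner $v\in W$ and with root $x\notin W$. The beneficiary is $v$ and the only payer is $x$. The {\sf payment} of $x$ consists in making $v$ the root of the cell, and this {\sf completes} the shift.

\item[$(ii)$] A {\sf join} is given by a triangle $T$ with $V(T)\subseteq W$ whose three edges are free. It acts on the three cells containing these edges. Its payers are the apexes of those among the three cells which hang from $W$, and the {\sf payment} of an apex consists in opening its cell. As soon as no payment is outstanding, the join is {\sf completed} by replacing the three edges of $T$ with the single cell $T$. The root of $T$ and the beneficiary are as follows.
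\begin{itemize}
\item If some vertex holds two edges of $T$, it is the beneficiary, and the root is the vertex holding no edge of $T$.
\item Otherwise each vertex of $T$ holds one edge, and we choose one of them to be both root and beneficiary.
\end{itemize}
\end{description}
\end{definition}

The three cells in $(ii)$ are distinct, since each has only one edge within $W$. Their apexes are distinct too: any two edges of $T$ meet in a vertex $u$, and two cells with a common apex $x$ would share the edge $xu$. In both kinds of move, the beneficiary owns one of the cells acted on. The definition also shows the following.

\medskip\noindent
{\it A payment raises the load of the payer by one, the completion lowers the load of the beneficiary by one, and no other load changes. The payments may be made at different times and in any order, provided that nothing else alters the cells on which the move still has to act.}\hfill$(*)$

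\medskip
The parameter $d(G)$ enters through the next lemma.

\begin{lemma}\label{lem:closed}
Let $\C$ be a configuration of a spanning subgraph of $G$, and let $\emptyset\ne W\subseteq V(G)$. If $\C$ admits no move out of $W$, then
$$\sum_{v\in W}\ell_{\C}(v)\le d(G)\,|W|.$$
\end{lemma}

\begin{proof}
Let $\varphi$ be the number of free edges, and let $\tau$ be the number of triangular cells with all vertices in $W$. As there is no shift, every cell with an owner in $W$ has its root in $W$. Such a cell is therefore an edge within $W$, a triangle hanging from $W$, or a triangle within $W$. Hence the sum in question equals $\varphi+2\tau$.

Counting edges within $W$ gives $\varphi+3\tau\le a(G)|W|$. As there is no join, the free edges form a triangle-free graph, so $\varphi\le b(G)|W|$. Thus
$$3(\varphi+2\tau)=2(\varphi+3\tau)+\varphi\le\big(2a(G)+b(G)\big)|W|,$$
as required.
\end{proof}

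Lemma~\ref{lem:closed} supplies moves out of any heavily loaded set. However, a move may relieve one vertex at the expense of three others. The main technical step is to show that an excess can nevertheless be removed, and in polynomial time.

\begin{theorem}\label{th:augment}
Assume {\bf (H)} and let $k\ge1$ be an integer. Suppose a configuration of $G$ is given in which one vertex $v_0$ has load $k+1$ and all other loads are at most $k$. There is a deterministic procedure, running in time $n^{O(\mu^{-1}\log\mu^{-1})}$, which either returns a configuration of $G$ with all loads at most $k$ or reports failure. It reports failure only if $k\le(1+\eps)d(G)+4$.
\end{theorem}

\begin{proof}
Along with the current configuration, the procedure maintains disjoint vertex sets $L_0,L_1,\ldots,L_m$, called {\sf levels}, where $L_0=\{v_0\}$. We write
$$S_i=L_0\cup\cdots\cup L_i .$$
Each level $i\ge1$ has a list of {\sf waiting} moves. These have been chosen but not completed, because some of their payers have not paid yet. A waiting shift {\sf reserves} its cell, and a waiting join reserves the three cells which currently contain the edges of its triangle.

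Whenever a move is completed, its beneficiary is {\sf marked}. A vertex loses its mark only when it leaves the levels. We call $L_i$ {\sf ripe} if at least $\mu|L_i|$ of its vertices are marked.

Initially $m=0$ and $v_0$ is unmarked. The procedure stops and returns the current configuration as soon as $v_0$ is marked at the end of a step. Until then $L_0$ is not ripe, and the procedure performs one of the following two steps.

\medskip\noindent
{\bf Extension.} This step applies if no level is ripe. Set
$$N_{m+1}=\lceil 2\mu|S_m|\rceil,\qquad L_{m+1}=\emptyset,\qquad U=\emptyset,$$
and repeat the following $N_{m+1}$ times.
\begin{enumerate}
\item Let $W=S_m\cup L_{m+1}$. Let $\C'$ consist of the current cells which are not reserved and have no owner in $U\cup L_{m+1}$. Thus $\C'$ is a configuration of a spanning subgraph of $G$.
\item Find a move out of $W$ in $\C'$. If there is none, report failure and stop. Otherwise add its beneficiary to $U$.
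\item Every payer of this move whose load in the full configuration is at most $k-1$ pays at once. If no other payer exists, the move is completed. Otherwise the remaining payers are added, unmarked, to $L_{m+1}$, and the move waits at level $m+1$.
\end{enumerate}
Finally increase $m$ by one.

\medskip\noindent
{\bf Collapse.} This step applies if some level is ripe. Let $i\ge1$ be the least index of a ripe level. Discard the levels $L_{i+1},\ldots,L_m$ and forget their waiting moves, leaving the configuration as it is. Set $m=i$. Then every marked vertex of $L_i$ makes its outstanding payment and leaves $L_i$. Every move whose last payment is made in this way is completed.

\medskip
In an extension, the beneficiary owns a cell of $\C'$, so it lies in $S_m\setminus U$. Hence the $N_i$ moves chosen when level $i$ is created have distinct beneficiaries in $S_{i-1}$. Note also that $L_0,\ldots,L_{i-1}$ do not change while level $i$ exists, since a collapse of any of them discards level $i$.

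\begin{claim}\label{cl:inv}
The following statements hold throughout.
\begin{description}
\item[$(a)$] No cell is reserved by two waiting moves, and every waiting move can still be carried out.
\item[$(b)$] For $i\ge1$, the sets of outstanding payers of the waiting moves of level $i$ are nonempty and partition $L_i$.
\item[$(c)$] The load of $v_0$ is $k+1$ if $v_0$ is unmarked and at most $k$ if it is marked. All other loads are at most $k$. A vertex of a level $L_i$, $i\ge1$, has load $k$ if it is unmarked and at most $k-1$ if it is marked.
\end{description}
\end{claim}

A new move acts on unreserved cells only, and a waiting move acts on its own reserved cells only. Together with $(*)$, this gives $(a)$.

The payers of a new move lie outside all levels. They enter a level exactly when they do not pay at once. A vertex leaves a level only when it pays or when the whole level is discarded. This gives $(b)$.

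A vertex enters a level with load exactly $k$, and it makes no payment until it leaves. So by $(*)$ the load of a vertex in a level, including $v_0$, changes only through completions of which it is the beneficiary. Each such completion lowers its load and marks it. Finally, every payment is made by a vertex of load at most $k-1$. This gives $(c)$ and proves Claim~\ref{cl:inv}.

\medskip
In particular, a returned configuration has all loads at most $k$.

\begin{claim}\label{cl:size}
Suppose that, between two steps, $1\le i\le m$ and none of $L_0,\ldots,L_{i-1}$ is ripe. Then $|L_i|>N_i/2\ge\mu|S_{i-1}|$.
\end{claim}

Fewer than $\mu|S_{i-1}|\le N_i/2$ vertices of $S_{i-1}$ are marked. Each of the $N_i$ moves chosen for level $i$ is either completed or still waiting. The completed ones have marked distinct vertices of $S_{i-1}$, and these marks are still present. So more than $N_i/2$ moves are waiting at level $i$. Claim~\ref{cl:size} now follows from Claim~\ref{cl:inv}$(b)$.

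\begin{claim}\label{cl:time}
The procedure makes at most $(2/\mu+3)^M$ steps, where $M=1+\lfloor\log_{1+\mu}n\rfloor$.
\end{claim}

At the start of an extension no level is ripe, so Claim~\ref{cl:size} gives $n\ge|S_m|\ge(1+\mu)^m$. Hence $m\le M$ at all times.

For $1\le i\le m$, let $c_i$ be the number of collapses of level $i$ since it was last created. A move has at most three payers, so this level was created with at most $3N_i$ vertices. It gains no vertices afterwards, and each collapse removes at least a fraction $\mu$ of them. Claim~\ref{cl:size} applies to the ripe level of least index. So just before a collapse of level $i$ we have
$$N_i/2<|L_i|\le 3N_i(1-\mu)^{c_i},$$
and therefore $c_i<(\ln 6)/\mu<2/\mu$. Thus $c_i<2/\mu+1$ at all times.

Consider the sequence $(c_1,\ldots,c_m)$. An extension appends a zero to it. A collapse increases one entry and deletes the later ones. In both cases the sequence increases strictly in the lexicographic order in which a proper initial segment precedes its extensions. There are at most $(2/\mu+3)^M$ possible sequences, which proves Claim~\ref{cl:time}.

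\medskip
A move can be found by inspecting all cells and all triangles, so each step takes polynomial time. Since $M=O(\mu^{-1}\log n)$, the asserted running time follows.

\begin{claim}\label{cl:fail}
If the procedure reports failure, then $k\le(1+\eps)d(G)+4$.
\end{claim}

Consider the moment of failure, and put $s=|S_m|$ and $d=d(G)$. At most $N_{m+1}-1<2\mu s$ moves have been chosen in the current extension. Hence
$$|U|<2\mu s,\qquad |L_{m+1}|<6\mu s,\qquad |W|<(1+6\mu)s .$$
Fewer than $\mu s$ vertices of $S_m$ were marked when the extension began, and those marked since then lie in $U$. By Claim~\ref{cl:inv}$(c)$, the total load of $W$ in the full configuration is therefore at least $(1-3\mu)ks$. We estimate how much of it is lost in passing to $\C'$.

\begin{itemize}
\item Each of the fewer than $8\mu s$ vertices of $U\cup L_{m+1}$ owns at most $k+1\le2k$ cells, and each cell has at most two owners. Omitting these cells loses at most $32\mu ks$.
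\item A waiting join with $j\ge1$ outstanding payers reserves $j$ triangles and $3-j$ single edges. These carry a total load of $3+j\le4j$. A waiting shift has one outstanding payer and reserves a load of at most $2$. By Claim~\ref{cl:inv}$(b)$, omitting all reserved cells loses at most $4|W|$.
\end{itemize}

Since $\C'$ admits no move out of $W$, Lemma~\ref{lem:closed} yields
$$(1-35\mu)ks-4|W|\le\sum_{v\in W}\ell_{\C'}(v)\le d\,|W|.$$
As $\mu\le1/500$, we obtain
$$k\le\frac{1+6\mu}{1-35\mu}\,(d+4)\le(1+45\mu)(d+4).$$
Finally $d\ge\frac12$ gives $d+4\le9d$, so that $k\le d+4+405\mu d\le(1+\eps)d+4$. This proves Claim~\ref{cl:fail}, and with it Theorem~\ref{th:augment}.
\end{proof}

We can now state the main result in its general form.

\begin{theorem}\label{th:main}
Assume {\bf (H)}. A deterministic polynomial algorithm partitions $E(G)$ into the edge sets of at most
$$(1+\eps)\,\frac{2a(G)+b(G)}{3}+6$$
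pseudoforests of faces, and hence of that many outerplanar graphs.
\end{theorem}

\begin{proof}
For $k=1,2,\ldots$ make the following attempt. Start with the edgeless graph on $V(G)$ and insert the edges of $G$ one at a time, each as a cell with an arbitrary root. Whenever an insertion creates a load of $k+1$, apply Theorem~\ref{th:augment} to the current graph. Abandon the attempt if failure is reported.

Every current graph $J$ satisfies $d(J)\le d(G)$. So the attempt succeeds if $k>(1+\eps)d(G)+4$, and the first successful value satisfies $k\le(1+\eps)d(G)+5$. Since $d(G)\le n$, the total number of calls to the procedure is polynomial. Propositions~\ref{pr:colour} and~\ref{pr:outer} turn the resulting configuration into at most $k+1$ outerplanar graphs.
\end{proof}

It remains to compare $d(G)$ with the three parameters of Section~1.

\begin{lemma}\label{lem:compare}
We have $d(G)\le\frac83\sigma(G)\le\frac83\theta(G)$ and $d(G)\le\frac{11}{6}\theta_o(G)$.
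\end{lemma}

\begin{proof}
Let $P$ and $f$ witness the value $\sigma(G)$, and let $J\subseteq G$. The edges of $P$ corresponding to $E(J)$ form a planar graph $P_J$ on the vertex set $f^{-1}(V(J))$, which has at most $\sigma(G)|V(J)|$ elements. Adjacent vertices of $P$ have distinct images, so a triangle of $P_J$ is mapped to a triangle of $J$. Thus $P_J$ is triangle-free whenever $J$ is. By Theorem~\ref{th:euler}, $a(G)\le3\sigma(G)$ and $b(G)\le2\sigma(G)$. Together with $\sigma(G)\le\theta(G)$, this gives the first assertion.

Every subgraph $J$ of $G$ is the union of $\theta_o(G)$ outerplanar graphs on $V(J)$, and these are triangle-free if $J$ is. So Theorem~\ref{th:euler} gives $a(G)\le2\theta_o(G)$ and $b(G)\le\frac32\theta_o(G)$, and the second assertion follows.
\end{proof}

Applying Theorem~\ref{th:main} with a smaller value of $\eps$, we obtain the announced answer to the Thickness Problem.

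\begin{corollary}\label{cor:thickness}
For every fixed $\eps>0$, a deterministic polynomial algorithm partitions the edges of any graph $G$ into at most $(\frac83+\eps)\theta(G)+6$ planar graphs.
\end{corollary}

The parts are outerplanar, and their disjoint union is a planar split of $G$. So the same output serves for the other two parameters.

\begin{corollary}\label{cor:others}
For every fixed $\eps>0$ and any graph $G$, one can find deterministically in polynomial time
\begin{description}
\item[$(i)$] a planar split of $G$ with at most $(\frac83+\eps)\sigma(G)+6$ copies of each vertex;
\item[$(ii)$] a partition of $E(G)$ into at most $(\frac{11}{6}+\eps)\theta_o(G)+6$ outerplanar graphs.
\end{description}
\end{corollary}

Letting $\eps$ tend to zero in Theorem~\ref{th:main} also gives a purely structural statement.

\begin{corollary}
Every graph $G$ satisfies $\theta(G)\le\theta_o(G)\le\frac83\sigma(G)+6$.
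\end{corollary}

We close with two limitations. First, a pseudoforest of faces on $n$ vertices has at most $3n/2$ edges. So $K_n$ needs at least $(n-1)/3$ of them, while $\theta(K_n)=\lfloor(n+7)/6\rfloor$ for $n\ge11$ (see~\cite{Mutzel}). An asymptotic ratio below $2$ would therefore require other planar graphs. Second, we have not obtained a ratio below $3$ without an additive constant. In particular, we do not know whether every graph of thickness two can be partitioned into five planar graphs in polynomial time.

\begin{thebibliography}{99}

\bibitem{Annamalai} C. Annamalai, Finding perfect matchings in bipartite hypergraphs, {\em Combinatorica} {\bf 38} (2018), 1285--1307.

\bibitem{AKS} C. Annamalai, C. Kalaitzis and O. Svensson, Combinatorial algorithm for restricted max-min fair allocation, {\em ACM Trans. Algorithms} {\bf 13} (2017), Article 37.

\bibitem{BFFS} B. Bagheri Gh., T. Feder, H. Fleischner and C. Subi, Hamiltonian cycles in planar cubic graphs with facial $2$-factors, and a new partial solution of Barnette's Conjecture, arXiv:1806.05483.

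\bibitem{Battle} J. Battle, F. Harary and Y. Kodama, Every planar graph with nine points has a nonplanar complement, {\em Bull. Amer. Math. Soc.} {\bf 68} (1962), 569--571.

\bibitem{Bondy} J.A. Bondy and U.S.R. Murty, {\em Graph Theory}, Springer, New York, 2008.

\bibitem{CFFK} G. C\u{a}linescu, C.G. Fernandes, U. Finkler and H. Karloff, A better approximation algorithm for finding planar subgraphs, {\em J. Algorithms} {\bf 27} (1998), 269--302.

\bibitem{CU} G. C\u{a}linescu and S. Uniyal, Local optimization algorithms for maximum planar subgraph, {\em Proc. ESA 2024}, LIPIcs {\bf 308}, 38:1--38:18.

\bibitem{CSU} P. Chalermsook, A. Schmid and S. Uniyal, A tight extremal bound on the Lov\'asz cactus number in planar graphs, {\em Proc. STACS 2019}; arXiv:1804.03485.

\bibitem{Edmonds} J. Edmonds, Minimum partition of a matroid into independent subsets, {\em J. Res. Nat. Bur. Standards} {\bf 69B} (1965), 67--72.

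\bibitem{Eppstein} D. Eppstein et al., On the planar split thickness of graphs, {\em Algorithmica} {\bf 80} (2018), 977--994.

\bibitem{Haxell} P.E. Haxell, A condition for matchability in hypergraphs, {\em Graphs Combin.} {\bf 11} (1995), 245--248.

\bibitem{KY} S. Kawano and K. Yamazaki, Worst case analysis of a greedy algorithm for graph thickness, {\em Inform. Process. Lett.} {\bf 85} (2003), 333--337.

\bibitem{LLT} P.-H. Lee, T.-C. Liu and M.-T. Tsai, Determining the outerthickness of graphs is NP-hard, arXiv:2602.07607.

\bibitem{Mansfield} A. Mansfield, Determining the thickness of graphs is NP-hard, {\em Math. Proc. Cambridge Philos. Soc.} {\bf 93} (1983), 9--23.

\bibitem{MG} J. Misra and D. Gries, A constructive proof of Vizing's theorem, {\em Inform. Process. Lett.} {\bf 41} (1992), 131--133.

\bibitem{Mutzel} P. Mutzel, T. Odenthal and M. Scharbrodt, The thickness of graphs: a survey, {\em Graphs Combin.} {\bf 14} (1998), 59--73.

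\bibitem{NW} C.St.J.A. Nash-Williams, Decomposition of finite graphs into forests, {\em J. London Math. Soc.} {\bf 39} (1964), 12.

\bibitem{Ringel} G. Ringel, {\em F\"arbungsprobleme auf Fl\"achen und Graphen}, VEB Deutscher Verlag der Wissenschaften, Berlin, 1959.

\bibitem{Tutte} W.T. Tutte, The thickness of a graph, {\em Indag. Math.} {\bf 25} (1963), 567--577.

\bibitem{Vizing} V.G. Vizing, On an estimate of the chromatic class of a $p$-graph, {\em Diskret. Analiz} {\bf 3} (1964), 25--30.

\end{thebibliography}
\end{document}
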